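\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{iTheorem}{Theorem}
\newtheorem{iCor}{Corollary}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{lemma}[Theorem]{Lemma}
\newtheorem{prop}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[Theorem]{Remark}
\newtheorem{ex}[Theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\cF}{\mathcal F}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fh}{\mathfrak h}
\newcommand{\ft}{\mathfrak t}
\newcommand{\Lie}{\mathcal L}
\newcommand{\db}{\bar\partial}
\DeclareMathOperator{\Rc}{Rc}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\divg}{div}
\DeclareMathOperator{\grad}{grad}

\begin{document}

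\title[Polystable deformations of non-K\"ahler Calabi--Yau manifolds]
{Perelman's functional and polystable deformations of non-K\"ahler Calabi--Yau manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pluriclosed metrics with vanishing Bismut--Ricci form are the non-K\"ahler counterparts of Calabi--Yau metrics. Unlike the latter, they can disappear when the complex structure is deformed. We show that on polystable deformations they survive as steady solitons of pluriclosed flow, provided that the pluriclosed condition and the class of the torsion persist. The same holds for equivariant deformations of any compact steady soliton. The dimension is arbitrary and the deformations may be obstructed. The main ingredient is a sharp global inequality: a steady soliton maximizes Perelman's functional among pluriclosed structures invariant under a canonical torus, even when the complex structure is allowed to vary. It implies that pluriclosed flow starting at a nearby invariant structure exists for all time and converges, modulo diffeomorphisms, to a soliton.
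\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The deformation problem for canonical metrics}
Suppose that a compact complex manifold carries a canonical metric. Which of its small deformations carry one as well? For Ricci-flat K\"ahler metrics they all do, by the theorems of Kodaira--Spencer and Yau. For K\"ahler--Einstein metrics of positive curvature, the answer is given by geometric invariant theory (GIT). The automorphism group acts on the space of infinitesimal deformations, and the metric persists on the deformations whose orbits are closed \cite{CS,SW,Sz}. This local picture underlies the analytic construction of moduli spaces, and Inoue \cite{In} extended it to K\"ahler--Ricci solitons.

\subsection{Calabi--Yau metrics with torsion}
Let $(J,g)$ be a Hermitian structure on a compact connected manifold $M$, with fundamental form $\omega$. Its \emph{Bismut connection} $\nabla$ is the Hermitian connection whose torsion is a $3$-form $H$. The structure is \emph{pluriclosed} if $dH=0$. It is \emph{Bismut Hermitian--Einstein} (BHE) if, in addition, the Ricci form $\rho_B$ of $\nabla$ vanishes. BHE structures are the fixed points of the pluriclosed flow of Streets and Tian \cite{ST1}. They include the Ricci-flat K\"ahler metrics and the bi-invariant metrics on compact Lie groups of even dimension.

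There is no analogue of Yau's theorem for these metrics. Garcia-Fernandez, Jordan and Streets \cite{GJS} found slope stability obstructions to their existence, which suggests that the problem is governed by a stability condition. Already the deformation problem is delicate. The standard Hopf surface is BHE, while most of its small deformations are not \cite{GI}. Streets \cite{St} showed by a symmetry reduction that the diagonal ones carry steady solitons of the flow instead.

The closest general results concern a fixed complex structure, or rest on an extra hypothesis. In \cite{GJS} the flow is shown to converge on a Bismut-flat complex manifold, under a cohomological condition on the initial metric. K.-H.~Lee \cite{Lee1,Lee2} studied the second variation at a soliton and the stability of the flow for a fixed complex structure. He also proved that a soliton is dynamically stable if it is a local maximum of Perelman's functional, or if it is linearly stable and its infinitesimal deformations are integrable. Our goal is a general existence theorem on deformed complex structures, with neither hypothesis.

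\subsection{Solitons and Perelman's functional}
Let $D$ be the Levi-Civita connection, and put $H^2_{ij}=H_{ikl}H_{jkl}$.

\begin{defn}
A pluriclosed structure is a \emph{(steady) soliton} if there is a function $f$ with
\[
\Rc-\tfrac14H^2+D^2f=0,\qquad d^*H+\iota_{\grad f}H=0 .
\]
\end{defn}

Solitons are critical points of the functional \cite{OSW,Pe}
\[
\lambda(g,H)=\min\Big\{\cF(f):\int_Me^{-f}dV_g=1\Big\},\qquad
\cF(f)=\int_M\big(R-\tfrac1{12}|H|^2+|df|^2\big)e^{-f}dV_g ,
\]
and every BHE structure is a soliton.

Fix a soliton $(J_0,g_0)$ with torsion $H_0$, potential $f_0$ and Lee form $\theta_0$, and set $\lambda_0=\lambda(g_0,H_0)$. Its \emph{soliton field} is the holomorphic Killing field $X_0$ defined by $J_0X_0=(\theta_0-df_0)^\sharp$. Let $K$ be the identity component of its group of holomorphic isometries, and let $\fp$ be its space of Bismut-parallel real holomorphic vector fields. We will see that the flows of $X_0$ and $\fp$ generate a dense subgroup of a central torus $\T\subset K$. We call $\T$ the \emph{canonical torus}, and write $\ft\subset\fk$ for the Lie algebras.

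\subsection{A sharp upper bound}
Our first result requires no smallness assumption. We write $K_J$ for the canonical bundle of $(M,J)$.

\begin{iTheorem}\label{t:max}
Let $(J,g)$ be a $\T$-invariant pluriclosed structure on $M$ such that
\begin{enumerate}
\item $[H]=[H_0]$ in $H^3(M,\R)$;
\item $K_J\cong K_{J_0}$ as smooth $\T$-equivariant complex line bundles;
\item $\dim H^{0,1}(M,J)^\T\le\dim H^{0,1}(M,J_0)^\T$.
\end{enumerate}
Then $\lambda(g,H)\le\lambda_0$. If equality holds, then $(J,g)$ is a soliton with soliton field $X_0$.
\end{iTheorem}

Conditions (2) and (3) hold for every invariant $J$ near $J_0$. This leads to the following stability theorem. Neighbourhoods always refer to the $C^\infty$ topology.

\begin{iTheorem}\label{t:flow}
For every neighbourhood $\mathcal V$ of $(J_0,g_0)$ there is a neighbourhood $\mathcal U$ with the following property. Let $(J,g)\in\mathcal U$ be $\T$-invariant and pluriclosed, with $[H]=[H_0]$. Then the pluriclosed flow $g_t$ starting at $g$ exists for all $t\ge0$. Moreover, there is a $\T$-equivariant isotopy $\phi_t$ such that $\phi_t^*(J,g_t)$ stays in $\mathcal V$ and converges smoothly to a soliton $(J_\infty,g_\infty)\in\mathcal V$ with soliton field $X_0$.
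\end{iTheorem}

\subsection{Existence on polystable deformations}
The complex structure may jump in the limit, and this is where GIT enters. Let $\Theta$ be the holomorphic tangent sheaf of $(M,J_0)$. A $\T$-invariant complex structure $J$ near $J_0$ has a Kuranishi parameter $x(J)\in H^1(M,\Theta)^\T$. The complexification $K^\C$ acts linearly on this space, and $J$ is \emph{polystable} if the orbit $K^\C\cdot x(J)$ is closed. Let $\fh(J)$ be the Lie algebra of $\T$-invariant real holomorphic vector fields on $(M,J)$. Our main result is the following.

\begin{iTheorem}\label{t:main}
Let $(J,g)$ be a $\T$-invariant pluriclosed structure with $[H]=[H_0]$, sufficiently close to the soliton $(J_0,g_0)$. Suppose that either
\begin{enumerate}
\item[(a)] $\dim\fh(J)=\dim\fh(J_0)$; or
\item[(b)] $\fh(J_0)=\fk+J_0\fk$ and $J$ is polystable.
\end{enumerate}
Then $(M,J)$ carries a $\T$-invariant soliton with soliton field $X_0$. If $JX_0\in\ft$, this soliton is BHE.
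\end{iTheorem}

In the BHE case the symmetry assumption can be dropped.

\begin{iCor}\label{c:BHE}
Let $(J_0,g_0)$ be BHE, and let $(J,g)$ be any sufficiently close pluriclosed structure with $[H]=[H_0]$. Then $(M,J)$ carries a soliton in each of the following cases:
\begin{enumerate}
\item[(a)] the automorphism groups of $J$ and $J_0$ have the same dimension;
\item[(b)] every holomorphic vector field of $J_0$ lies in $\fk+J_0\fk$, and the $K^\C$-orbit of $x(J)$ is closed in $H^1(M,\Theta)$.
\end{enumerate}
\end{iCor}

\begin{rem}
These statements address the existence half of the local problem. We do not prove that polystability is necessary, and the global characterization of manifolds that carry solitons remains open. The pluriclosed metric $g$ is part of the hypothesis, since the pluriclosed condition is not open under deformation in general \cite{FT}.
\end{rem}

\subsection{Outline of the proof}
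The overall strategy is that of Sun and Wang \cite{SW} for the K\"ahler--Ricci flow near a K\"ahler--Einstein metric; see also \cite{CS}. An upper bound for the entropy, combined with a {\L}ojasiewicz inequality, confines the flow to a small neighbourhood. Its limit then lies in the closure of an orbit. What has to be supplied in the presence of torsion is the upper bound, and we obtain it in two steps.
\begin{enumerate}
\item Suppose that a holomorphic Killing field $X$ has the property that $\frac12(dX^\flat+\iota_XH)$ is the Ricci form of an invariant volume form. This volume form provides a test function at which $\cF$ equals a constant minus a square (Proposition~\ref{p:energy}). The resulting bound resembles that of Tian, Zhang, Zhang and Zhu \cite{TZZZ} on Fano manifolds.
\item The field $X_0$ has this property at the soliton, but after a deformation there is an obstruction in $H^{0,1}$. A Bochner argument shows that $\fp$ is large enough to cancel it. Replacing $X_0$ by $X_0+Y$, with $Y\in\fp$, changes the constant from $\lambda_0$ to $\lambda_0-|Y|^2$. A quadratic function of this kind is familiar from $c$-extremization in two-dimensional field theory \cite{BB}.
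\end{enumerate}

\section{Steady pluriclosed solitons}

In this section we fix conventions and express the soliton equations in terms of a vector field. We then describe the invariant part of $H^{0,1}$.

\subsection{Pluriclosed structures}
Let $\dim_\R M=2n$. We set
\[
\omega=g(J\cdot,\cdot),\qquad H=d\omega(J\cdot,J\cdot,J\cdot),\qquad \nabla=D+\tfrac12g^{-1}H,\qquad d\omega^{n-1}=\theta\wedge\omega^{n-1}.
\]
On $1$-forms, $J\gamma=-\gamma\circ J$, so that $dJdu=2i\partial\db u$. Norms are tensor norms, $\tr_\omega\omega=n$, and $\Delta=-d^*d$ on functions. The Ricci form of a volume form $\nu$ is $\rho(\nu)=-i\partial\db\log\nu$.

We use three standard identities for pluriclosed structures; see \cite{AI,IP} and \cite[Ch.~8]{GS}. With $\Rc^\nabla=\Rc-\frac14H^2-\frac12d^*H$, they read
\begin{align}
\rho_B(Y,Z)&=-\Rc^\nabla(Y,JZ)-(\nabla_Y\theta)(JZ),\label{e:IP}\\
d^*\theta+|\theta|^2&=\tfrac16|H|^2,\label{e:Lee}\\
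\rho_B&=\rho(dV_g)+dJ\theta.\label{e:Chern}
\end{align}
To a function $f$ we associate
\begin{equation}\label{e:notation}
\mu=e^{-f}dV_g,\qquad \nu=e^{-2f}dV_g,\qquad U=\theta-df,\qquad E=\Rc^\nabla+\nabla df.
\end{equation}
The symmetric and skew parts of $E$ are
\[
E^s=\Rc-\tfrac14H^2+D^2f,\qquad E^a=-\tfrac12\big(d^*H+\iota_{\grad f}H\big),
\]
so the soliton equations say that $E=0$. In that case $f$ is, up to a constant, the unique minimizer of $\cF$ \cite[Ch.~6]{GS}. In particular it is invariant under holomorphic isometries. From \eqref{e:Chern} we get
\begin{equation}\label{e:nu}
\rho_B=\rho(\nu)+dJU .
\end{equation}
Applying Stokes' theorem to $\gamma\wedge e^{-f}\omega^{n-1}$ gives, for every $1$-form $\gamma$,
\begin{equation}\label{e:Stokes}
\int_M(\tr_\omega d\gamma)\,\mu=\int_M\langle J\gamma,U\rangle\,\mu .
\end{equation}
Since $f$ is arbitrary, taking $\gamma=Jdu$ yields the pointwise formula
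\begin{equation}\label{e:Lap}
2i\tr_\omega\partial\db u=\Delta u-\langle\theta,du\rangle .
\end{equation}

A volume form $\nu$ defines a Hermitian metric on $K_J^{-1}$, whose Chern connection $\nabla^\nu$ has curvature $-i\rho(\nu)$. Let $X$ be a real holomorphic vector field preserving $\nu$. On a coordinate frame of $K_J^{-1}$ one computes $\Lie_X-\nabla^\nu_X=-\divg_\nu X^{1,0}$. Therefore
\begin{equation}\label{e:moment}
\Lie_X=\nabla^\nu_X+\tfrac i2\divg_\nu(JX),\qquad \iota_X\rho(\nu)=-\tfrac12\,d\divg_\nu(JX),
\end{equation}
where the second identity follows from the first because $\Lie_X$ commutes with $\nabla^\nu$.

\subsection{The soliton field}
For a vector field $X$, define a bilinear form and an endomorphism by
\[
A_X=\tfrac12\big(\Lie_Xg+dX^\flat+\iota_XH\big),\qquad g(\hat A_XY,Z)=A_X(Y,Z).
\]
Since $\nabla$ has torsion $H$, we have $\Lie_X=\nabla_X-\hat A_X$ on vector fields. Hence
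\begin{equation}\label{e:LJ}
\Lie_XJ=[J,\hat A_X].
\end{equation}
In particular, \emph{a Killing field $X$ is holomorphic if and only if $dX^\flat+\iota_XH$ has type $(1,1)$}. We also record that
\begin{equation}\label{e:nablaX}
\nabla X^\flat=\tfrac12\big(\Lie_Xg+dX^\flat-\iota_XH\big),\qquad
(\Lie_{JX}\omega)^{1,1}=(\iota_XH-dX^\flat)^{1,1}.
\end{equation}
The second identity is Cartan's formula, combined with $\iota_{JX}\omega=-X^\flat$.

That a soliton carries a holomorphic Killing field was observed by Streets and Ustinovskiy \cite{SU}. We need a version of this fact with an error term.

\begin{lemma}\label{l:field}
Let $(J,g)$ be pluriclosed, let $f$ be any function, and define $X$ by $JX^\flat=U$. Then
\begin{equation}\label{e:A}
A_X(Y,Z)=\rho(\nu)(Y,Z)-E(Z,JY).
\end{equation}
Consequently $|\Lie_XJ|\le2|E|$. Moreover, $E=0$ if and only if $X$ is Killing and
\begin{equation}\label{e:adapted}
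2\rho(\nu)=dX^\flat+\iota_XH .
\end{equation}
In that case $X$ is holomorphic and $\nabla X^\flat=-\rho_B$.
\end{lemma}

\begin{proof}
Since $J$ is parallel, \eqref{e:IP} gives
\[
(\nabla_ZX^\flat)(Y)=(\nabla_ZU)(JY)=-\rho_B(Z,Y)-E(Z,JY).
\]
By \eqref{e:nablaX}, $A_X(Y,Z)=dX^\flat(Y,Z)+(\nabla_ZX^\flat)(Y)$. By \eqref{e:nu}, $\rho_B+dX^\flat=\rho(\nu)$. These three identities prove \eqref{e:A}. The other claims follow, using \eqref{e:LJ} and the fact that $\rho(\nu)$ is a $(1,1)$-form.
\end{proof}

We now return to the fixed soliton. Normalize $f_0$ by $\int_Me^{-f_0}dV_{g_0}=1$ and put $\nu_0=e^{-2f_0}dV_{g_0}$.

\subsection{Parallel vector fields}
By \eqref{e:nablaX}, a Bismut-parallel field $Y$ is Killing and satisfies
\begin{equation}\label{e:par}
d(g_0Y)=\iota_YH_0 ,
\end{equation}
where $g_0Y=g_0(Y,\cdot)$. So it lies in $\fp$ exactly when $d(g_0Y)$ has type $(1,1)$. Note that $J_0\fp=\fp\subset\fk$.

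\begin{lemma}\label{l:trivial}
The space $\fp$ acts trivially on $H^q(M,\Theta)$ for all $q$. The closure $\T$ of the group generated by $X_0$ and $\fp$ is a central torus of $K$.
\end{lemma}

\begin{proof}
Let $Y\in\fp$. On the Dolbeault complex of $\Theta$ we have $\Lie_{Y^{0,1}}=[\db,\iota_{Y^{0,1}}]$, so $\Lie_{J_0Y}=i\Lie_Y$ on cohomology. Both $Y$ and $J_0Y$ belong to the Lie algebra of the compact group $K$. Thus both operators are diagonalizable with imaginary eigenvalues, and so they vanish. The case $q=0$ shows that $\fp$ is central in $\fk$. The field $X_0$ is central because $K$ preserves $\theta_0$ and $f_0$.
\end{proof}

The next lemma is a weighted, equivariant relative of the vanishing theorems of Alexandrov and Ivanov \cite{AI}.

\begin{lemma}\label{l:Bochner}
Every class in $H^{0,1}(M,J_0)^\T$ is represented by $(g_0Y)^{0,1}$ for some $Y\in\fp$. In particular,
\[
\dim_\R H^{0,1}(M,J_0)^\T\le\dim_\R\fp .
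\]
\end{lemma}

\begin{proof}
We omit the subscript $0$. Put $\Delta_f=\Delta-\langle df,d\,\cdot\rangle$ on functions, and $\Delta_f^\nabla=\tr_g\nabla^2-\nabla_{\grad f}$ on $1$-forms. Let $u$ be a locally defined complex function and let $a=du$. In an orthonormal frame,
\[
\nabla_ia_j=D_ia_j-\tfrac12H_{ijk}a_k .
\]
Since $Da$ is symmetric, $H_{ijk}D_ia_k=0$. The usual Bochner formula therefore gives
\[
\nabla_i\nabla_ia_j=D_j\Delta u+\big(\Rc-\tfrac14H^2+\tfrac12d^*H\big)_{jk}a_k=D_j\Delta u+\Rc^\nabla_{kj}a_k .
\]
Adding the drift terms, we obtain
\begin{equation}\label{e:commute}
\Delta_f^\nabla du=d\Delta_fu+E(\grad u,\cdot)=d\Delta_fu .
\end{equation}

Let $\varphi$ be a $\T$-invariant $\db$-closed $(0,1)$-form, and set
\[
P\varphi=2i\big(\tr_\omega\partial\varphi-\varphi(X)\big).
\]
Write $\varphi=\db u$ locally, so that $2\varphi(X)=Xu+i(JX)u$. By \eqref{e:Lap},
\begin{equation}\label{e:P}
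\Delta_fu=2i\tr_\omega\partial\varphi+(JX)u=P\varphi+iXu .
\end{equation}
Now $\db(Xu)=\Lie_X\varphi=0$, and $\nabla$ preserves types. So the $(0,1)$-part of \eqref{e:commute} reads
\[
\Delta^\nabla_f\varphi=\db(P\varphi).
\]
For an invariant function $h$, \eqref{e:P} says that $P\db h=\Delta_fh$. Adding a suitable $\db h$ to $\varphi$, we may therefore assume that $P\varphi$ is constant. Then $\Delta^\nabla_f\varphi=0$. The connections $\nabla$ and $D$ define the same divergence on vector fields, so integration by parts gives $\int_M|\nabla\varphi|^2\mu=0$.

Thus $\varphi+\bar\varphi$ is parallel. Its differential has type $(1,1)$ because $\db\varphi=0$, so the dual vector field lies in $\fp$.
\end{proof}

\section{The upper bound for Perelman's functional}

\subsection{An energy identity}
In Lemma~\ref{l:field}, the field $X$ was determined by $f$. We now drop that link and keep only equation \eqref{e:adapted}.

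\begin{prop}\label{p:energy}
Let $(J,g)$ be pluriclosed, let $X$ be a holomorphic Killing field, and let $f$ be an $X$-invariant function with $\int_M\mu=1$. Suppose that \eqref{e:adapted} holds. Then
\[
\Lambda=|X|^2-\divg_\nu(JX)
\]
is constant, and
\[
\cF(f)=\Lambda-\int_M|U-JX^\flat|^2\,\mu .
\]
\end{prop}

\begin{proof}
Contract \eqref{e:adapted} with $X$. Since $\iota_XdX^\flat=-d|X|^2$, equation \eqref{e:moment} gives $d\Lambda=0$.

The trace of \eqref{e:IP} is $2\tr_\omega\rho_B=R-\frac14|H|^2-d^*\theta$. Together with \eqref{e:Lee}, this yields
\[
R-\tfrac1{12}|H|^2=2\tr_\omega\rho_B+|\theta|^2+2d^*\theta .
\]
We integrate by parts, and then use \eqref{e:nu} and \eqref{e:Stokes} with $\gamma=JU$:
\[
\cF(f)=\int_M\big(2\tr_\omega\rho_B+|U|^2\big)\mu=\int_M\big(2\tr_\omega\rho(\nu)-|U|^2\big)\mu .
\]
By \eqref{e:nablaX}, $\divg_g(JX)=\tr_\omega(\iota_XH-dX^\flat)$. Hence \eqref{e:adapted} implies
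\[
2\tr_\omega\rho(\nu)=2\tr_\omega dX^\flat+\divg_g(JX).
\]
As $\mu$ is the geometric mean of $dV_g$ and $\nu$, we have $\divg_g+\divg_\nu=2\divg_\mu$. Therefore
\[
\int_M\divg_g(JX)\,\mu=-\int_M\divg_\nu(JX)\,\mu .
\]
Applying \eqref{e:Stokes} with $\gamma=X^\flat$, we arrive at
\[
\cF(f)=\int_M\big(2\langle JX^\flat,U\rangle-|U|^2-\divg_\nu(JX)\big)\mu .
\]
It remains to complete the square.
\end{proof}

By Lemma~\ref{l:field}, the proposition applies to the soliton itself. It gives the pointwise identity
\begin{equation}\label{e:l0}
|X_0|^2_{g_0}-\divg_{\nu_0}(J_0X_0)=\lambda_0 .
\end{equation}

\subsection{Proof of Theorem~\ref{t:max}}

\begin{proof}
By (1) and averaging, $H=H_0+db$ for a $\T$-invariant $2$-form $b$. Then $\iota_Zdb=-d\iota_Zb$ for all $Z\in\ft$. Types of forms refer to $J$, and we write $\rho_J$ and $\rho_{J_0}$ for the two Ricci forms of a volume form. We will use the following remark. If $a$ is a real invariant $1$-form and $a^{0,1}$ is $\db$-exact, then $a=dv+\frac12Jdu$ for real invariant functions $u$ and $v$.

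\smallskip\noindent\emph{Step 1: the space $\fp$ fills out $H^{0,1}(M,J)^\T$.}
For $Y\in\fp$, consider the invariant $1$-form
\[
a_Y=\tfrac12\big(gY+g_0Y-\iota_Yb\big).
\]
By \eqref{e:par},
\begin{equation}\label{e:daY}
2\,da_Y=d(gY)+\iota_YH .
\end{equation}
This has type $(1,1)$, because $Y$ is a holomorphic Killing field of $(J,g)$. We thus have a real linear map
\[
\fp\longrightarrow H^{0,1}(M,J)^\T,\qquad Y\longmapsto[a_Y^{0,1}].
\]
Suppose that $Y$ lies in its kernel, so that $a_Y=dv+\frac12Jdu$. Evaluating on $Y$ gives
\[
|Y|^2_g+|Y|^2_{g_0}=-du(JY).
\]
Hence $Y$ vanishes at a maximum point of $u$. Being parallel, it vanishes identically. So the map is injective. By (3) and Lemma~\ref{l:Bochner}, it is bijective.

\smallskip\noindent\emph{Step 2: solving \eqref{e:adapted}.}
Equip $K_J^{-1}$ and $K_{J_0}^{-1}$ with the metrics defined by $\nu_0$. By (2), we can identify them unitarily and equivariantly. The Chern connection of the first is then that of the second minus $i\tau$, for a real invariant $1$-form $\tau$. Comparing curvatures and using \eqref{e:moment}, we find
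\begin{equation}\label{e:tau}
d\tau=\rho_J(\nu_0)-\rho_{J_0}(\nu_0),\qquad
2\tau(Z)=\divg_{\nu_0}(JZ)-\divg_{\nu_0}(J_0Z)\quad(Z\in\ft).
\end{equation}
Set
\[
c=\tfrac12\big(gX_0-g_0X_0-\iota_{X_0}b\big)-\tau .
\]
By Lemma~\ref{l:field}, $2\rho_{J_0}(\nu_0)=d(g_0X_0)+\iota_{X_0}H_0$. It follows that
\begin{equation}\label{e:dc}
2\,dc=d(gX_0)+\iota_{X_0}H-2\rho_J(\nu_0),
\end{equation}
which has type $(1,1)$. Step 1 now provides $Y\in\fp$ and real invariant functions $u,v$ with
\begin{equation}\label{e:solve}
c+a_Y=dv+\tfrac12Jdu .
\end{equation}
Put $X=X_0+Y$ and $\nu=e^{-u}\nu_0$, and define $f$ by $\nu=e^{-2f}dV_g$. After adding a constant to $u$, we have $\int_M\mu=1$. Differentiating \eqref{e:solve} and using \eqref{e:daY} and \eqref{e:dc}, we obtain
\[
2\rho_J(\nu)=2\rho_J(\nu_0)+dJdu=d(gX)+\iota_XH .
\]
Thus Proposition~\ref{p:energy} applies to $X$ and $f$.

\smallskip\noindent\emph{Step 3: the value of $\Lambda$.}
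By definition,
\[
2(c+a_Y)=gX+g_0(Y-X_0)-\iota_Xb-2\tau .
\]
We evaluate \eqref{e:solve} on $X$. Since $dv(X)=0$, \eqref{e:tau} gives
\[
-du(JX)=|X|_g^2+|Y|_{g_0}^2-|X_0|_{g_0}^2-\divg_{\nu_0}(JX)+\divg_{\nu_0}(J_0X).
\]
Now $\divg_\nu(JX)=\divg_{\nu_0}(JX)-du(JX)$. Also $\divg_{\nu_0}(J_0Y)=0$, because $J_0Y\in\fk$. Combining these facts with \eqref{e:l0}, we get
\[
\Lambda=|X|^2_g-\divg_\nu(JX)=\lambda_0-|Y|^2_{g_0}.
\]
Proposition~\ref{p:energy} therefore gives
\[
\lambda(g,H)\le\cF(f)=\lambda_0-|Y|_{g_0}^2-\int_M|U-JX^\flat|^2\mu\le\lambda_0 .
\]
If equality holds, then $X=X_0$ and $U=JX^\flat$. By Lemma~\ref{l:field}, $(J,g)$ is a soliton with soliton field $X_0$.
\end{proof}

\begin{rem}\label{r:auto}
Let $J$ be $\T$-invariant and close to $J_0$. The projection $T_J^{1,0}M\to T^{1,0}_{J_0}M$ is an equivariant isomorphism, which gives (2). Condition (3) is the upper semicontinuity of the dimension of the kernel of the $\db$-Laplacian on invariant forms.
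\end{rem}

\section{Pluriclosed flow near a soliton}

\subsection{The gradient flow}
We normalize pluriclosed flow as $\partial_t\omega=-2\rho_B^{1,1}$, with $J$ fixed. We rely on the following known results.

\begin{enumerate}
\item[(F1)] The flow is strictly parabolic and has a unique short-time solution \cite{ST1}. As for any such equation, the solution depends continuously on the data $(J,g)$ over compact time intervals.

\item[(F2)] Let $f_t$ be the minimizer of $\cF$ at time $t$, and let $\phi_t$ be the isotopy generated by $(\theta_t-df_t)^\sharp$. After pulling back by $\phi_t$, the flow becomes
\begin{equation}\label{e:flow}
\partial_tg=-2E^s,\qquad \partial_tH=2\,dE^a,\qquad\partial_tJ=\Lie_{U^\sharp}J ,
\end{equation}
where $E$ and $U$ are formed with the minimizer \cite{ST2}. Along this flow \cite{OSW},
\begin{equation}\label{e:mono}
\frac{d\lambda}{dt}=2\int_M|E|^2\mu .
\end{equation}

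\item[(F3)] Up to diffeomorphisms, the first two equations of \eqref{e:flow} are the generalized Ricci flow. Suppose that the curvature, $H$ and $DH$ are bounded on $[t-1,t]$. Then all covariant derivatives of the curvature and of $H$ at time $t$ are bounded in terms of these bounds \cite[Ch.~5]{GS}.

\item[(F4)] There are $\sigma\in(0,\frac12]$ and $C>0$ such that the {\L}ojasiewicz--Simon inequality
\begin{equation}\label{e:Loj}
|\lambda(g,H_0+db)-\lambda_0|^{1-\sigma}\le C\,\|E\|_{L^2(\mu)}
\end{equation}
holds for all $(g,b)$ in a $C^3$-neighbourhood of $(g_0,0)$ \cite{Lee1}.
\end{enumerate}

A BHE structure is a fixed point of the flow, so \eqref{e:mono} shows that it is a soliton. By Lemma~\ref{l:field}, its soliton field is parallel.

\subsection{Proof of Theorem~\ref{t:flow}}
Given Theorem~\ref{t:max}, the control of the metric follows \cite{HM,SW}. Lemma~\ref{l:field} then controls the complex structure.

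\begin{proof}
Let $(J_t,g_t,H_t)$ now denote the solution of \eqref{e:flow}. By uniqueness it is $\T$-invariant, and $\phi_t$ is $\T$-equivariant. By Hodge theory, the initial torsion equals $H_0+db$ with $b$ small. We evolve $b$ by $\partial_tb=2E^a$, so that $H_t=H_0+db_t$.

Each $J_t$ is equivariantly isotopic to $J$. Theorem~\ref{t:max} and Remark~\ref{r:auto} therefore show that
\[
\delta(t):=\lambda_0-\lambda(g_t,H_t)\ge0
\]
for as long as the flow exists.

Fix $k\ge3$ and $\varepsilon>0$ such that \eqref{e:Loj} holds on the closed $C^k$-ball $\mathcal B$ of radius $\varepsilon$ about $(g_0,0)$. The soliton is a stationary solution of \eqref{e:flow}. So by (F1), if $\mathcal U$ is small, the solution exists on $[0,1]$ and remains as close to the soliton as we wish.

Let $[0,t_*)$ be the maximal interval on which the solution exists and $(g_t,b_t)$ lies in the interior of $\mathcal B$. On $[1,t_*)$, (F3) bounds all derivatives of the curvature and torsion. The function $e^{-f_t/2}$ is the normalized first eigenfunction of $-4\Delta+R-\frac1{12}|H|^2$. The Harnack inequality and Schauder estimates therefore bound $f_t$ and all its derivatives. By interpolation, for every $m$ and every $\eta\in(0,1)$,
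\[
\|E\|_{C^m(g_t)}\le C_{m,\eta}\,\|E\|_{L^2(\mu)}^{1-\eta}\qquad(1\le t<t_*).
\]

Choose $\eta$ so that $\sigma':=1-(1-\sigma)(1+\eta)$ is positive. While $\delta>0$, \eqref{e:mono} and \eqref{e:Loj} give
\[
-\frac d{dt}\delta^{\sigma'}=2\sigma'\,\delta^{-(1-\sigma)(1+\eta)}\|E\|^2_{L^2(\mu)}\ge C^{-1}\|E\|_{L^2(\mu)}^{1-\eta}.
\]
If $\delta$ reaches zero, then $E=0$ from that time on. In either case,
\begin{equation}\label{e:length}
\int_1^{t_*}\|E\|_{C^m(g_t)}\,dt\le C_m\,\delta(1)^{\sigma'},
\end{equation}
with constants independent of the initial data.

On $\mathcal B$, the $C^k$ norms defined by $g_t$ and $g_0$ are uniformly equivalent. For $\mathcal U$ small, \eqref{e:length} thus keeps $(g_t,b_t)$ within $\varepsilon/2$ of $(g_0,0)$. By induction on $m$, it also shows that $(g_t,b_t)$ converges smoothly as $t\to t_*$.

Since $J_t$ is integrable, $\Lie_{J_tX}J_t=J_t\Lie_XJ_t$ for every $X$. Lemma~\ref{l:field} therefore gives $|\partial_tJ_t|\le2|E|$. So $J_t$ stays $C^0$-close to $J_0$ and converges uniformly. The equation $\nabla J_t=0$ expresses the first derivatives of $J_t$ in terms of $J_t$ and the $1$-jet of $(g_t,b_t)$. Hence $J_t$ stays $C^k$-close to $J_0$ and converges smoothly.

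The limit is a pluriclosed structure in the interior of $\mathcal B$. If $t_*$ were finite, we could restart the flow from it, contradicting maximality. Thus $t_*=\infty$. By \eqref{e:length} the limit has $E=0$, and by \eqref{e:Loj} it has $\lambda=\lambda_0$.

For $k$ large and $\varepsilon$ small, the trajectory and its limit lie in $\mathcal V$, and Remark~\ref{r:auto} applies to the limit. The equality case of Theorem~\ref{t:max} then identifies its soliton field with $X_0$.
\end{proof}

\section{Solitons from polystable deformations}

In this section we compare $J_\infty$ with $J$ by projecting the flow to the Kuranishi space, as Chen and Sun \cite{CS} do for the Calabi flow.

\subsection{The Kuranishi slice}
Kuranishi's construction \cite{Ku}, carried out with the metric $g_0$, is $K$-equivariant. It provides the following.
\begin{enumerate}
\item There is a ball $B\subset H^1(M,\Theta)$ and a $K$-equivariant holomorphic family $(J_x)_{x\in B}$ of almost complex structures through $J_0$. Its derivative at $0$ sends a class to its harmonic representative. The integrable members form an analytic subset of $B$.
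\item Every integrable $J$ near $J_0$ can be written as $J=\psi_J^*J_{x(J)}$, where $\psi_J$ is a diffeomorphism. The map $J\mapsto(\psi_J,x(J))$ is continuous, $K$-equivariant and smooth along smooth paths, and it sends $J_0$ to $(\mathrm{id},0)$.
\end{enumerate}
Put $W=H^1(M,\Theta)^\T$. If $J$ is $\T$-invariant, then $x(J)\in W$ and $\psi_J$ is $\T$-equivariant.

Write $dJ_x$ for the derivative of the family at $x$. We fix signs so that $dJ_x(\xi\cdot x)=\Lie_\xi J_x$ for $\xi\in\fk$, and so that holomorphicity reads $dJ_x(iw)=J_x\,dJ_x(w)$. If $J_x$ is integrable, it follows that
\begin{equation}\label{e:orbit}
dJ_x\big((\xi_1+i\xi_2)\cdot x\big)=\Lie_{\xi_1+J_x\xi_2}J_x\qquad(\xi_1,\xi_2\in\fk).
\end{equation}

\begin{lemma}\label{l:path}
After shrinking $B$, let $x(t)$ be a smooth path in $B\cap W$ such that $J_{x(t)}=\chi_t^*J$, where $J$ is a $\T$-invariant complex structure and $\chi_t$ is a smooth family of $\T$-equivariant diffeomorphisms.
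\begin{enumerate}
\item[(a)] If $\dim\fh(J)=\dim\fh(J_0)$, then $x(t)$ is constant.
\item[(b)] If $\fh(J_0)=\fk+J_0\fk$, then $x(t)\in K^\C\cdot x(0)$ for all $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $x\in B\cap W$, let $N_x$ be the real vector space of pairs $(w,Z)$, with $w\in W$ and $Z$ a $\T$-invariant vector field, such that
\[
dJ_x(w)=\Lie_ZJ_x .
\]
The operator $Z\mapsto\Lie_ZJ_x$ has injective symbol, so $\dim N_x$ is finite and upper semicontinuous. A harmonic form that is $\db$-exact vanishes, so $N_0=0\oplus\fh(J_0)$. We may therefore assume that $\dim N_x\le\dim_\R\fh(J_0)$ on $B\cap W$. By hypothesis, $(\dot x(t),Z_t)\in N_{x(t)}$ for a continuous family $Z_t$.

In case (a), the subspace $0\oplus\fh(J_{x(t)})$ already has the largest possible dimension. It equals $N_{x(t)}$, and so $\dot x=0$.

In case (b), choose a real subspace $\mathfrak m\subset\fk\oplus\fk$ that is mapped isomorphically onto $\fh(J_0)$ by $(\xi_1,\xi_2)\mapsto\xi_1+J_0\xi_2$. When $J_x$ is integrable, \eqref{e:orbit} gives a map
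\[
\mathfrak m\longrightarrow N_x,\qquad(\xi_1,\xi_2)\longmapsto\big((\xi_1+i\xi_2)\cdot x,\ \xi_1+J_x\xi_2\big).
\]
It is injective for small $x$, and hence bijective. Thus $\dot x(t)=\zeta(t)\cdot x(t)$ for a continuous path $\zeta(t)$ in $\fk^\C$. Integrating this linear equation in $K^\C$ proves the claim.
\end{proof}

\subsection{Proof of Theorem~\ref{t:main}}

\begin{proof}
Apply Theorem~\ref{t:flow}, with $\mathcal V$ so small that the Kuranishi parameter is defined on it and takes values in $B$. The path $x(t)=x(\phi_t^*J)$ satisfies the hypothesis of Lemma~\ref{l:path} and converges to $x_\infty=x(J_\infty)$. We claim that $J_\infty$ is equivariantly isomorphic to $J$.

In case (a) this is clear, since $x_\infty=x(J)$.

In case (b), the path lies in the closed orbit $K^\C\cdot x(J)$, and so does $x_\infty$. A closed orbit is an embedded submanifold. For large $t$ we can therefore write $x(t)=\exp(\zeta)\cdot x_\infty$, with $\zeta\in\fk^\C$ so small that
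\[
y(s)=\exp(s\zeta)\cdot x_\infty\in B\qquad(0\le s\le1).
\]
The integrable locus is analytic and $K$-invariant, so it contains this path. By \eqref{e:orbit}, $\partial_sJ_{y(s)}$ is the Lie derivative of $J_{y(s)}$ along a $\T$-invariant vector field. Integrating these vector fields gives an equivariant isomorphism $J_{x_\infty}\cong J_{x(t)}$, which proves the claim.

Transporting $g_\infty$ to $(M,J)$ gives a $\T$-invariant soliton with soliton field $X_0$.

Finally, suppose that $JX_0\in\ft$. By Lemma~\ref{l:field} and \eqref{e:nablaX}, this soliton satisfies
\[
2\rho_B^{1,1}=\Lie_{JX_0}\omega=0 .
\]
By a theorem of Ye \cite{Ye}, a pluriclosed metric with $\rho_B^{1,1}=0$ on a compact complex manifold has $\rho_B=0$.
\end{proof}

\subsection{The Bismut Hermitian--Einstein case}

\begin{proof}[Proof of Corollary~\ref{c:BHE}]
Here $X_0\in\fp$. By Lemma~\ref{l:trivial}, $\T$ acts trivially on $H^0(M,\Theta)$ and on $H^1(M,\Theta)$. Hence $\fh(J_0)$ contains all holomorphic vector fields, and every member of the Kuranishi family is $\T$-invariant. By upper semicontinuity, applied to vector fields with zero $\T$-average, $\fh(J_x)$ also contains all holomorphic vector fields of $J_x$ when $x$ is small.

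After applying a diffeomorphism close to the identity, we may assume that $J=J_{x(J)}$. Now average $\omega$ over $\T$. Since $H$ depends linearly on $\omega$, the average is pluriclosed and has the same torsion class. It is still close to the fundamental form of $(J_0,g_0)$, so Theorem~\ref{t:main} applies.
\end{proof}

\begin{ex}
Consider the Hopf surface $(\C^2\setminus\{0\})/\langle2\,\mathrm{Id}\rangle$ with its BHE metric $|z|^{-2}g_{\mathrm{Eucl}}$. Its holomorphic vector fields form the algebra $\mathfrak{gl}_2(\C)=\fk+J_0\fk$. Its small deformations are the quotients by matrices $A$ near $2\,\mathrm{Id}$, and $K^\C$ acts on them by conjugation.

By Gauduchon's theorem, each deformation carries a nearby pluriclosed metric. Since $b_3=1$ and $[H_0]\ne0$, a constant rescaling achieves $[H]=[H_0]$. Corollary~\ref{c:BHE} thus produces a soliton whenever $A$ is diagonalizable. This recovers the solitons of \cite{St} near the standard surface. By \cite{GI}, they are not BHE when the eigenvalues of $A$ have different moduli. So the conclusion of Corollary~\ref{c:BHE} cannot be strengthened to the existence of a BHE metric.
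\end{ex}

\begin{thebibliography}{99}

\bibitem{AI} B.~Alexandrov and S.~Ivanov, \emph{Vanishing theorems on Hermitian manifolds}, Differential Geom. Appl. \textbf{14} (2001).

\bibitem{BB} F.~Benini and N.~Bobev, \emph{Exact two-dimensional superconformal R-symmetry and $c$-extremization}, Phys. Rev. Lett. \textbf{110} (2013).

\bibitem{CS} X.~Chen and S.~Sun, \emph{Calabi flow, geodesic rays, and uniqueness of constant scalar curvature K\"ahler metrics}, Ann. of Math. \textbf{180} (2014).

\bibitem{FT} A.~Fino and A.~Tomassini, \emph{Blow-ups and resolutions of strong K\"ahler with torsion metrics}, Adv. Math. \textbf{221} (2009).

\bibitem{GJS} M.~Garcia-Fernandez, J.~Jordan and J.~Streets, \emph{Non-K\"ahler Calabi--Yau geometry and pluriclosed flow}, J. Math. Pures Appl. \textbf{177} (2023).

\bibitem{GS} M.~Garcia-Fernandez and J.~Streets, \emph{Generalized Ricci flow}, University Lecture Series \textbf{76}, Amer. Math. Soc., 2021.

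\bibitem{GI} P.~Gauduchon and S.~Ivanov, \emph{Einstein--Hermitian surfaces and Hermitian Einstein--Weyl structures in dimension 4}, Math. Z. \textbf{226} (1997).

\bibitem{HM} R.~Haslhofer and R.~M\"uller, \emph{Dynamical stability and instability of Ricci-flat metrics}, Math. Ann. \textbf{360} (2014).

\bibitem{In} E.~Inoue, \emph{The moduli space of Fano manifolds with K\"ahler--Ricci solitons}, Adv. Math. \textbf{357} (2019).

\bibitem{IP} S.~Ivanov and G.~Papadopoulos, \emph{Vanishing theorems and string backgrounds}, Classical Quantum Gravity \textbf{18} (2001).

\bibitem{Ku} M.~Kuranishi, \emph{New proof for the existence of locally complete families of complex structures}, Proc. Conf. Complex Analysis (Minneapolis, 1964), Springer, 1965.

\bibitem{Lee1} K.-H.~Lee, \emph{The stability of generalized Ricci solitons}, J. Geom. Anal. \textbf{33} (2023).

\bibitem{Lee2} K.-H.~Lee, \emph{Dynamical stability of pluriclosed and generalized Ricci solitons}, preprint, 2025.

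\bibitem{OSW} T.~Oliynyk, V.~Suneeta and E.~Woolgar, \emph{A gradient flow for worldsheet nonlinear sigma models}, Nuclear Phys. B \textbf{739} (2006).

\bibitem{Pe} G.~Perelman, \emph{The entropy formula for the Ricci flow and its geometric applications}, arXiv:math/0211159.

\bibitem{St} J.~Streets, \emph{Classification of solitons for pluriclosed flow on complex surfaces}, Math. Ann. \textbf{375} (2019).

\bibitem{ST1} J.~Streets and G.~Tian, \emph{A parabolic flow of pluriclosed metrics}, Int. Math. Res. Not. (2010).

\bibitem{ST2} J.~Streets and G.~Tian, \emph{Regularity results for pluriclosed flow}, Geom. Topol. \textbf{17} (2013).

\bibitem{SU} J.~Streets and Y.~Ustinovskiy, \emph{Classification of generalized K\"ahler--Ricci solitons on complex surfaces}, Comm. Pure Appl. Math. \textbf{74} (2021).

\bibitem{SW} S.~Sun and Y.~Wang, \emph{On the K\"ahler--Ricci flow near a K\"ahler--Einstein metric}, J. Reine Angew. Math. \textbf{699} (2015).

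\bibitem{Sz} G.~Sz\'ekelyhidi, \emph{The K\"ahler--Ricci flow and K-polystability}, Amer. J. Math. \textbf{132} (2010).

\bibitem{TZZZ} G.~Tian, S.~Zhang, Z.~Zhang and X.~Zhu, \emph{Perelman's entropy and K\"ahler--Ricci flow on a Fano manifold}, Trans. Amer. Math. Soc. \textbf{365} (2013).

\bibitem{Ye} Y.~Ye, \emph{Bismut Einstein metrics on compact complex manifolds}, J. Funct. Anal. \textbf{288} (2025).

\end{thebibliography}

\end{document}
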